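\documentclass{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}

\title{Lines and Spherical Codes with Prescribed Angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A spherical $L$-code is a set of unit vectors whose pairwise inner products lie in $L$. Balla, Dr\"axler, Keevash and Sudakov proved that such a code in $\R^n$ has size $O(n^k)$ if $L$ is fixed, has $k$ non-negative elements, and has its negative elements bounded away from $0$. We show that a positive proportion of every such code is isometric to the family of characteristic vectors of a weighted set system. Thus for each of these sets $L$ the maximum size of a code equals, up to a constant factor, the maximum size of a set system with prescribed intersections. The same holds for real, complex and quaternionic lines with fixed angles. We also treat angles that vary with $n$. We prove that a set of lines in $\R^n$ with $k$ angles, whose non-zero cosines are at least $\beta$, has size at most $(2/\beta)^{O_k(1)}n^k$. For $k\ge2$ the previous dependence on $1/\beta$ was at least exponential.
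\end{abstract}

\section{Introduction}

For $L\subseteq[-1,1)$, a \emph{spherical $L$-code} is a finite set of unit vectors in which distinct vectors have inner product in $L$. We write $N_L(n)$ for the largest size of such a code in $\R^n$. This notion, due to Delsarte, Goethals and Seidel \cite{DGS77}, covers equiangular lines, few-distance sets on the sphere, graphs with bounded least eigenvalue and shells of integral lattices. Their absolute bound gives $N_L(n)\le\binom{n+s}{s}$ when $|L|=s$. A set of real or complex lines with $k$ angles has size $O(n^{2k})$, see \cite{DGS75}.

Much more is true when the angles do not depend on $n$. Bukh \cite{Bukh} proved a linear bound for $L=[-1,-\beta]\cup\{\alpha\}$ with $\beta>0$ fixed. He conjectured the bound $O(n^k)$ for $L=[-1,-\beta]\cup\{\alpha_1,\dots,\alpha_k\}$, and this was proved by Balla, Dr\"axler, Keevash and Sudakov \cite{BDKS}. The case $k=1$ has since been studied in depth. Jiang, Tidor, Yao, Zhang and Zhao \cite{JTYZZ} found the asymptotics for equiangular lines with any fixed angle. Further codes with one acute angle were treated in \cite{JTYZZ2,LSZ}, and Balla \cite{Balla} obtained a linear bound for complex equiangular lines with a fixed angle.

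For larger $k$, the bound $O(n^k)$ is attained by some sets $L$, but it does not tell us the order of magnitude for a given one. Zhao \cite[Problem 12]{Zhao} asks for the growth rate of $N_L(n)$ for each fixed $L$; see also \cite{LSZ}. Our first result identifies this order of magnitude, for all the sets $L$ in Bukh's conjecture, with that of a classical problem in extremal set theory.

\begin{definition}
Let $A\subset[0,1)$ be finite. We write $m_A(n)$ for the largest size of a family of subsets of an $n$-element set, with positive weights on the elements, such that each member has weight $1$ and the intersection of any two members has weight in $A$. We write $m(n,q,K)$ for the largest size of a family of $q$-subsets of an $n$-element set whose pairwise intersections have sizes in $K$.
\end{definition}

Sending a set $S$ to the vector with entries $\sqrt{w(e)}$ for $e\in S$, and zeros elsewhere, shows that $N_A(n)\ge m_A(n)$. We prove that no geometric construction does better by more than a constant factor, even if obtuse angles or complex phases are allowed.

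\begin{theorem}\label{t order}
Fix $A=\{\alpha_1,\dots,\alpha_k\}$ with $0\le\alpha_1<\dots<\alpha_k<1$, and fix $\beta\in(0,1]$. Each of the following quantities is $\Theta(m_A(n))$:
\begin{enumerate}[label=(\roman*)]
\item $N_L(n)$, for any $L$ with $A\subseteq L\subseteq[-1,-\beta]\cup A$;
\item the maximum number of lines in $\R^n$, $\mathbb C^n$ or $\mathbb H^n$ whose angles have cosines in $A$.
\end{enumerate}
If the $\alpha_i$ are rational with common denominator $q$, then $m_A(n)=\Theta(m(n,q,qA))$.
\end{theorem}

For complex lines and $k\ge 2$, even the resulting bound $O(n^k)$ appears to be new. Theorem \ref{t order} rests on a structure theorem which applies to every code, whatever its size and dimension.

\begin{theorem}\label{t structure}
Let $L=[-1,-\beta]\cup A$, with $A$ and $\beta$ as above. There are $c>0$ and a finite set $W$ of positive numbers, each an integer combination of $\alpha_1,\dots,\alpha_k,1$, with the following property. Every $L$-code $C$ has a subset $X$ with $|X|\ge c|C|$ for which there are finite sets $S(x)$, whose elements have weights in $W$, such that
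\[
\ip xy=w\bigl(S(x)\cap S(y)\bigr)\qquad\text{for all }x,y\in X.
\]
\end{theorem}

The theory of set systems, in particular the work of Deza, Erd\H os and Frankl \cite{DEF} and of F\"uredi \cite{Fur}, now applies to lines and codes.

\begin{cor}\label{c growth}
Let $N(n)$ be any of the quantities in Theorem \ref{t order}, and put $\alpha_{k+1}=1$.
\begin{enumerate}[label=(\roman*)]
\item The limit $\rho(A)=\lim\log N(n)/\log n$ exists and depends only on $A$.
\item Either $N(n)=\Theta(n)$ or $\rho(A)>1$. For rational $A$, a finite computation decides which holds.
\item $N(n)=O(n^{k-1})$ unless $(\alpha_{i+1}-\alpha_i)/(\alpha_i-\alpha_{i-1})$ is an integer for every $2\le i\le k$.
\item If $k=2$, then $N(n)=\Theta(n^2)$ when $(1-\alpha_2)/(\alpha_2-\alpha_1)$ is an integer, and $N(n)=\Theta(n)$ otherwise.
\end{enumerate}
\end{cor}

By a theorem of Frankl \cite{Fra}, every rational number that is at least $1$ occurs as $\rho(A)$. Kupavskii and Terekhov \cite{KT} recently expressed the exponent of $m(n,q,K)$ in terms of almost entropic matroids, and by Theorem \ref{t order} their description also gives $\rho(A)$ for rational $A$.

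We next let the angles depend on $n$. The proof in \cite{BDKS} uses Ramsey's theorem, so its constant is at least exponential in $1/\beta$. The concluding section of that paper points to Ramsey's theorem as the obstacle to treating small angles. For equiangular lines, polynomial bounds were later found by Glazyrin and Yu \cite{GY} and by Balla \cite{Balla}. We obtain a polynomial bound for any number of angles.

\begin{theorem}\label{t poly}
For every $s$ there is a constant $c=c(s)$ with the following property. Let $0<\beta\le1/2$, and let $L\subset[-1,1)$ have at most $s$ elements, at most $k$ of which exceed $-\beta$.
\begin{enumerate}[label=(\roman*)]
\item $N_L(n)\le\beta^{-c}n^k$ for all $n$.
\item Suppose that distinct elements of $L$ differ by at least $\beta$, and let $t\ge1$. Then every $L$-code of size greater than $\beta^{-c}t^k$, in any dimension, contains a regular simplex with more than $t$ vertices.
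\end{enumerate}
\end{theorem}

So there are at most $n^{k+o(1)}$ real lines with $k$ angles whenever the non-zero cosines are at least $n^{-o(1)}$. Part (ii) replaces Ramsey's theorem by a polynomial bound, and the words of length $k$ over $t$ letters show that its exponent $k$ is best possible. We also show, in Proposition \ref{p window}, that real lines can attain the order $n^{2k}$ of the absolute bound only if their smallest cosine is $O(n^{-1/2})$.

Theorem \ref{t structure} has several relatives. Representing a large clique by a new vector goes back to Hoffman \cite{Hof}; see \cite{CKLY} for signed graphs. Projection away from a clique is the main tool of \cite{BDKS}, and a structure theorem for codes with one acute angle is proved in \cite{LSZ}. Chevalier and Hrushovski \cite{CH} decompose Hilbert spaces by means of weak limits in a model-theoretic setting. For finite $L$ one could also start from the decomposition of Boolean matrices of bounded factorisation norm into signed sums of blocky matrices \cite{HHH,BGHJN}. Our proof is direct and allows a whole interval of negative values. The proof of Theorem \ref{t poly} develops an idea of Jin, Milojevi\'c, Tomon and Zhang \cite{JMTZ}, who used Hadamard products to find polynomially large cliques in graphs whose least eigenvalue is small in absolute value.

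In Section \ref{s structure} we prove Theorem \ref{t structure}. Section \ref{s sets} deduces Theorem \ref{t order}(i) and Corollary \ref{c growth}, and Section \ref{s lines} proves Theorem \ref{t order}(ii). Section \ref{s poly}, which can be read independently, contains the proof of Theorem \ref{t poly}. We end with some open problems.

\subsection*{Notation}
We write $[d]=\{1,\dots,d\}$. The \emph{density} of $Y$ in $X$ is $|Y|/|X|$, and $w(S)$ is the total weight of the elements of $S$. We denote by $I$ and $J$ the identity and all-ones matrices, and by $M^{\circ j}$ the entrywise $j$th power of $M$. The constants in $O(\cdot)$ never depend on the dimension.

\section{Spherical codes with fixed angles}\label{s structure}

Throughout this section $L=[-1,-\beta]\cup A$ and $\alpha_{k+1}=1$. We build the sets $S(x)$ in $k+1$ rounds, one for each $\alpha_j$ in increasing order. In round $j$ we consider large cliques with inner product $\alpha_j$. The part of the centre of such a clique that is not yet accounted for is a candidate for a new element of the ground set. The key point is that each vector interacts with boundedly many candidates, since otherwise we would find a clique that an earlier round has excluded. A random colouring of the candidates then removes all unwanted interactions at the cost of a constant factor.

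\begin{definition}
A \emph{model} on an $L$-code $X$ assigns to each $x\in X$ a finite set $S(x)$ of positively weighted elements. Its \emph{residual} is
\[
R(x,y)=G(x,y)-w\bigl(S(x)\cap S(y)\bigr),\qquad\text{where }G(x,y)=\ip xy .
\]
We extend $G$ and $R$ bilinearly to formal linear combinations $\lambda$ of elements of $X$, and write $\|\lambda\|$ for the sum of the absolute values of the coefficients. The model is an \emph{$\epsilon$-model} if $R(\lambda,\lambda)\ge-\epsilon\|\lambda\|^2$ for all $\lambda$.

A \emph{clique} of length $t$, level $a$ and residue $r$ is a sequence $Y=(y_1,\dots,y_t)$ in $X$ with $G(y_p,y_q)=a$ and $R(y_p,y_q)=r$ for all $p\ne q$. It is \emph{active} if $r>0$. We write $\bar Y$ for the formal average $\frac1t\sum_p y_p$.
\end{definition}

Note that $G-R$ is the Gram matrix of the weighted characteristic vectors $s(x)$ of the sets $S(x)$, so $R(\lambda,\lambda)\le G(\lambda,\lambda)$. An active clique has $a\ge r>0$, so its level is one of $\alpha_1,\dots,\alpha_{k+1}$. The cliques of level $1$ are the constant sequences.

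\subsection{Cliques and their profiles}\label{ss profiles}

Fix a finite set $W$ of positive numbers, and consider an $\epsilon$-model with weights in $W$ and $\epsilon\le1$. In this subsection, implied constants depend only on $L$ and $W$.

Since $R(x,x)\ge-1$, we have $w(S(x))\le2$ and $-3\le R\le1$. Let $\Sigma$ be the finite set of numbers in $[0,2]$ that are sums of elements of $W$, with repetition allowed. Each value of $R$ either is at most $-\beta$ or lies in the finite set
\[
D'=\{0\}\cup\{\alpha_j-\sigma: j\in[k+1],\ \sigma\in\Sigma\}.
\]
Let $D$ be the set of non-negative elements of $D'$. Choose $\delta\in(0,\beta]$ such that distinct elements of $D'$ differ by at least $\delta$. The \emph{type} of a value of $R$ is the value itself if it lies in $D$, and the symbol $-$ if it is negative. Values of different types differ by at least $\delta$, and negative values are at most $-\delta$.

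Our first lemma says that every vector sees almost all of a clique in almost the same way.

\begin{lemma}\label{l concentration}
If $Y$ is an active clique and $\|\lambda\|\le1$, then $\sum_p\bigl(R(\lambda,y_p)-R(\lambda,\bar Y)\bigr)^2\le9$. The same holds with $G$ in place of $R$.
\end{lemma}

\begin{proof}
Suppose that $v_1,\dots,v_t$ have squared lengths at most $B$, pairwise inner products equal to $b\ge0$, and average $\bar v$. The Gram matrix of the vectors $v_p-\bar v$ is $P\,\mathrm{diag}(|v_p|^2-b)P$ with $P=I-J/t$. Its eigenvalues are at most $B$, so $\sum_p\ip u{v_p-\bar v}^2\le B|u|^2$ for every $u$. Applied to the vectors $y_p$, this gives the bound $1$ for $G$. Applied to the vectors $s(y_p)$, it gives the bound $4$ for $G-R$. The triangle inequality finishes the proof.
\end{proof}

Let $Y$ be an active clique of large length $t$, and let $x\in X$. All but $O(1)$ of the numbers $R(x,y_p)$ are within $\delta/3$ of their mean, so they have a common type $\tau_Y(x)$. We call the function $\tau_Y$ the \emph{profile} of $Y$. It satisfies
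\begin{equation}\label{e profile}
R(x,\bar Y)=\tau_Y(x)+O(1/t)\ \text{ if }\tau_Y(x)\in D,\qquad R(x,\bar Y)\le-\delta+O(1/t)\ \text{ otherwise.}
\end{equation}
On the members of $Y$ the profile equals the residue of $Y$. If two active cliques $Y,Z$ of length $t$ have the same profile, then by \eqref{e profile} both residues are within $O(1/t)$ of $R(\bar Y,\bar Z)$, so they are equal. We may therefore speak of the residue $r_\tau$ of a profile $\tau$.

The next lemma is a substitute for the Cauchy--Schwarz inequality.

\begin{lemma}\label{l cs}
Suppose that $\epsilon<\delta^2/72$. If $\|\lambda\|\le2$ and $R(\lambda,\lambda)\le\delta^2/8$, then $|R(x,\lambda)|<\delta/2$ for all $x\in X$. In particular, for large $t$, active cliques $Y,Z$ of length $t$ with different profiles satisfy $R(\bar Y-\bar Z,\bar Y-\bar Z)>\delta^2/8$.
\end{lemma}

\begin{proof}
If $|R(x,\lambda)|\ge\delta/2$, then one of $\lambda'=\lambda\pm\frac\delta2x$ has
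$R(\lambda',\lambda')\le\delta^2/8-\delta^2/2+\delta^2/4=-\delta^2/8$.
This is impossible as $\|\lambda'\|\le3$. The last statement follows from \eqref{e profile}.
\end{proof}

\subsection{Proof of the structure theorem}

The following proposition describes the situation after $j$ rounds. It is important that the set of weights does not depend on $\epsilon$.

\begin{prop}\label{p rounds}
For each $0\le j\le k+1$ there is a finite set $W_j$ of positive numbers, each an integer combination of $\alpha_1,\dots,\alpha_{k+1}$, with the following property. For every $\epsilon\in(0,1]$ there are $c>0$ and $T$ such that every $L$-code has a subset of density at least $c$ carrying an $\epsilon$-model, with weights in $W_j$, in which no active clique of length $T$ has level in $\{\alpha_1,\dots,\alpha_j\}$.
\end{prop}

\begin{proof}
For $j=0$ let all the sets $S(x)$ be empty. Suppose that the statement holds for some $j\le k$. Put $a=\alpha_{j+1}$, take $D$ and $\delta$ from Section \ref{ss profiles} with $W=W_j$, and let $W_{j+1}=W_j\cup(D\setminus\{0\})$. Implied constants depend only on $L$ and $W_j$.

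Given $\epsilon$, apply the statement for $j$ with a sufficiently small $\epsilon_0<\delta^2/72$. We obtain a subset $X$, an $\epsilon_0$-model with residual $R$, and a length $T_0$, which we may take to be at least $8/\delta^2$. Let $t$ be sufficiently large in terms of $T_0$ and $\epsilon$. Let $\mathcal P$ be the set of profiles of active cliques of length $t$ and level $a$ in $X$.

\medskip\noindent\textbf{Step 1: each vector meets boundedly many profiles.}
Let $M$ be twice the Ramsey number for a monochromatic complete graph of order $T_0$ in $k|D|+1$ colours. We claim that for each $x\in X$, fewer than $M$ profiles $\tau\in\mathcal P$ have $\tau(x)\ne0$.

Suppose otherwise, and take cliques $Y_1,\dots,Y_M$ representing $M$ such profiles. For $p\ne q$, Lemma \ref{l cs} gives $G(\bar Y_p-\bar Y_q,\bar Y_p-\bar Y_q)>\delta^2/8$. As $G(\bar Y_p,\bar Y_p)\le a+1/t$, it follows that
\[
G(\bar Y_p,\bar Y_q)\le a+1/t-\delta^2/16 .
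\]
Choose $z_p\in Y_p$ uniformly and independently. Two applications of Lemma \ref{l concentration} show that $G(z_p,z_q)$ has variance $O(1/t)$. So with probability $1-O(M^2/t)$ we have $G(z_p,z_q)<a$ for all $p\ne q$ and $R(x,z_p)\ne0$ for all $p$. Fix such a choice, and keep $M/2$ indices for which the numbers $R(x,z_p)$ have the same sign.

Colour a pair $pq$ grey if $R(z_p,z_q)\le0$. Otherwise give it the colour $(G(z_p,z_q),R(z_p,z_q))$, which lies in $\{\alpha_1,\dots,\alpha_j\}\times D$. Some $T_0$ indices span a single colour. By the choice of the model, this colour is grey. The average $\lambda$ of the corresponding $z_p$ then has $R(\lambda,\lambda)\le1/T_0\le\delta^2/8$ and $|R(x,\lambda)|\ge\delta$. This contradicts Lemma \ref{l cs}.

\medskip\noindent\textbf{Step 2: a random colouring.}
Colour the profiles in $\mathcal P$ red or blue, uniformly and independently. Keep $x\in X$ if every $\tau$ with $\tau(x)=r_\tau$ is red and every $\tau$ with $\tau(x)\notin\{0,r_\tau\}$ is blue. By Step 1, for some colouring the set $X'$ of kept vectors has density at least $2^{-M}$ in $X$.

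Let $\mathcal U\subseteq\mathcal P$ consist of the profiles that are represented by a clique contained in $X'$, and fix such a clique $Y_\tau$ for each $\tau\in\mathcal U$. Each $\tau\in\mathcal U$ is red, since it takes the value $r_\tau$ on $Y_\tau$. Therefore
\begin{equation}\label{e two values}
\tau(x)\in\{0,r_\tau\}\qquad\text{for all }\tau\in\mathcal U\text{ and }x\in X'.
\end{equation}
Let $\tau,\sigma\in\mathcal U$ be distinct. By \eqref{e profile} and \eqref{e two values}, each number $R(\bar Y_\tau,y)$ with $y\in Y_\sigma$ is within $O(1/t)$ of $0$ or of $r_\tau$. By Lemma \ref{l concentration}, the same alternative holds for all but $O(1)$ of them. So $R(\bar Y_\tau,\bar Y_\sigma)$ is within $O(1/t)$ of $0$ or $r_\tau$, and by symmetry within $O(1/t)$ of $0$ or $r_\sigma$. If it were close to $r_\tau$ and $r_\sigma$, then $R(\bar Y_\tau-\bar Y_\sigma,\bar Y_\tau-\bar Y_\sigma)$ would be $O(1/t)$, contrary to Lemma \ref{l cs}. Hence
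\begin{equation}\label{e orthogonal}
R(\bar Y_\tau,\bar Y_\sigma)=O(1/t),\qquad R(\bar Y_\tau,\bar Y_\tau)=r_\tau+O(1/t).
\end{equation}

\medskip\noindent\textbf{Step 3: the new model.}
For $x\in X'$ let $U(x)=\{\tau\in\mathcal U:\tau(x)=r_\tau\}$. Regard each $\tau\in\mathcal U$ as a new element of weight $r_\tau$, and add $U(x)$ to $S(x)$. This gives a model on $X'$ with weights in $W_{j+1}$. Call its residual $R'$.

Put $h=\lceil3/\delta\rceil$. If $U(x)$ contained distinct profiles $\tau_1,\dots,\tau_h$, then $\lambda=x-\sum_i\bar Y_{\tau_i}$ would satisfy
\[
-\epsilon_0(h+1)^2\le R(\lambda,\lambda)=R(x,x)-\sum_ir_{\tau_i}+O(1/t)\le-2+O(1/t).
\]
This is false for small $\epsilon_0$ and large $t$, so $|U(x)|<h$. Let $x^*=x-\sum_{\tau\in U(x)}\bar Y_\tau$, so that $\|x^*\|\le h$. By \eqref{e profile}, \eqref{e two values} and \eqref{e orthogonal}, all $x,y\in X'$ satisfy
\[
R(x^*,y^*)=R(x,y)-\sum_{\tau\in U(x)\cap U(y)}r_\tau+O(1/t)=R'(x,y)+O(1/t).
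\]
It follows that $R'(\lambda,\lambda)\ge-(h^2\epsilon_0+O(1/t))\|\lambda\|^2$ for every $\lambda$ supported on $X'$. So the new model is an $\epsilon$-model.

Finally, suppose that it has an active clique of level at most $a$ and length $T$, where $T$ is the Ramsey number for order $t$ in $|D|$ colours. On the pairs of this clique $R\ge R'>0$, so $R$ takes values in $D$. Hence some subsequence $Z$ of length $t$ is an active clique of the old model. As $t\ge T_0$, its level must be $a$. Its profile $\tau$ then belongs to $\mathcal U$, and to $U(z)$ for every $z\in Z$. So $R'\le r_\tau-r_\tau=0$ on the pairs of $Z$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t structure}]
Let $W=W_{k+1}$, take the corresponding $\delta$, and apply Proposition \ref{p rounds} with $j=k+1$ and $\epsilon<\delta^2/72$. No constant sequence of length $T$ is an active clique, so $R(y,y)\le0$ for all $y\in X$. Lemma \ref{l cs} with $\lambda=y$ gives $|R(x,y)|<\delta/2$ for all $x,y\in X$. Hence $R=0$.
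\end{proof}

\section{Set systems}\label{s sets}

It is convenient to turn the sets into words. The \emph{agreement set} of two words $x,y$ of length $d$ is $x\wedge y=\{i\in[d]:x_i=y_i\}$. For weights $w_1,\dots,w_d$ and $F\subseteq[d]$, we write $w(F)=\sum_{i\in F}w_i$. The dimension enters only through the size of the alphabet.

\begin{lemma}\label{l words}
Let $L$ and $W$ be as in Theorem \ref{t structure}. Every $L$-code in $\R^n$ has a subset of density $\Omega(1)$ that can be identified with a subset of $[n]^d$ so that $\ip xy=w(x\wedge y)$. Here $d\le1/\min W$ and $w_1,\dots,w_d\in W$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{t structure}, and pass to a subset on which $|S(x)|$ has a constant value $d$. Colour the ground set randomly with $d$ colours, and keep those $x$ for which $S(x)$ has one element $x_i$ of each colour $i$. By the pigeonhole principle we may assume that the weight $w_i$ of $x_i$ does not depend on $x$. Each of these steps costs a constant factor. The Gram matrix is now $\sum_iw_iE_i$, where $E_i(x,y)$ is the indicator of $x_i=y_i$. Each $E_i$ is positive semidefinite, so its rank is at most that of the sum, which is at most $n$. The rank of $E_i$ is the number of letters used in position $i$.
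\end{proof}

\begin{proof}[Proof of Theorem \ref{t order}, apart from (ii)]
We have $m_A(n)\le N_L(n)$. Conversely, fix an integer $K\ge1$ and apply Lemma \ref{l words} to a largest $L$-code in $\R^{Kn}$. In each position keep $\lfloor n/d\rfloor$ random letters. A constant proportion of the words survive in expectation, and they form a weighted set system on at most $n$ elements. So
\begin{equation}\label{e scaling}
m_A(Kn)\le N_L(Kn)=O(m_A(n))\qquad\text{for every fixed }K.
\end{equation}
If $qA\subset\mathbb Z$, then the numbers $qw_i$ are integers. In this case keep $\lfloor n/q\rfloor$ letters in each position, and replace each letter in position $i$ by $qw_i$ points. This gives $N_L(n)=O(m(n,q,qA))$, and clearly $m(n,q,qA)\le m_A(n)$.
\end{proof}

We will also need a probabilistic form of F\"uredi's homogeneity theorem \cite{Fur}. Given a set of words, the \emph{$F$-class} of a word $x$ consists of the words that agree with $x$ on $F$.

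\begin{lemma}\label{l regular}
Let $X_n$ be non-empty finite sets of words of a fixed length $d$, where $n\to\infty$ along some sequence. After passing to a subsequence and to subsets of density $\Omega(1)$, there is a family $\Lambda\subseteq2^{[d]}$, containing $[d]$ and closed under intersection, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item $x\wedge y\in\Lambda$ for all $x,y\in X_n$.
\item Let $F\in\Lambda$ and $i\notin F$. In the $F$-class of a uniformly random word, the most popular $i$th letter has expected relative frequency $o(1)$.
\item Each $F\in\Lambda$ is either \emph{thin}, meaning that there are $O(n)$ $F$-classes, or \emph{thick}, meaning that for every fixed $K$, any $Kn$ of the $F$-classes cover only $o(|X_n|)$ words.
\end{enumerate}
In particular, for large $n$ every member of $\Lambda$ is an agreement set.
\end{lemma}

\begin{proof}
For $F\subseteq[d]$ and $i\in[d]$, consider the properties ``for all $n$, the $i$th letter is constant on each $F$-class'' and ``there are $O(n)$ $F$-classes''. There are finitely many such properties, and they are inherited by subsequences and subsets. Pass to a subsequence and to subsets of density $\Omega(1)$ for as long as this gains a new property. Let $\Lambda$ consist of the sets $F$ for which the first property holds only when $i\in F$. This family is closed under intersection and satisfies (a). If (b) failed, we could gain a property by keeping only the most popular letter in each class. If (c) failed, we could gain one by keeping the $Kn$ largest classes. Finally, by (b), a random word and a random member of its $F$-class have agreement set $F$ with probability $1-o(1)$.
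\end{proof}

\begin{proof}[Proof of Corollary \ref{c growth}]
By Theorem \ref{t order}, whose proof is completed in the next section, it suffices to treat $m_A(n)$. A \emph{pattern} consists of weights $w_1,\dots,w_d\in W$ with sum $1$ and an intersection-closed family $\Lambda\subseteq 2^{[d]}$ containing $[d]$, whose other members have weight in $A$. There are finitely many patterns. If $qA\subset\mathbb Z$, we may take $W=\{1/q,2/q,\dots,1\}$ and list them.

Let $f_\Lambda(n)$ be the largest size of a subset of $[n]^d$ whose agreement sets lie in $\Lambda$. We have $f_\Lambda(n)\le m_A(dn)=O(m_A(n))$. Conversely, Lemmas \ref{l words} and \ref{l regular} show that $m_A(n)/\max f_\Lambda(n)$, with the maximum over all patterns, cannot tend to infinity along any sequence. Hence $m_A(n)=\Theta(\max f_\Lambda(n))$.

(i) Pairing the letters of two sets of words gives $f_\Lambda(nn')\ge f_\Lambda(n)f_\Lambda(n')$, because $\Lambda$ is closed under intersection. As $f_\Lambda$ is non-decreasing and at most $n^d$, the ratio $\log f_\Lambda(n)/\log n$ converges.

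(ii) We follow F\"uredi \cite{Fur}. A sunflower shows that $m_A(n)\ge n-1$. If some position lies in no member of $\Lambda$ other than $[d]$, then $f_\Lambda(n)\le n$. Otherwise cover $[d]$ by proper subsets $F_1,\dots,F_h\in\Lambda$. To $z\in[t]^h$ assign the word whose $i$th letter is $(z_j:i\notin F_j)$. The words of $z\ne z'$ agree exactly on $\bigcap_{j:z_j\ne z'_j}F_j$. So $f_\Lambda(t^{h-1})\ge t^h$.

(iii) Deza, Erd\H os and Frankl \cite{DEF} proved that, for $l_1<\dots<l_k<q$, we have $m(n,q,\{l_1,\dots,l_k\})=O(n^{k-1})$ unless each of $l_2-l_1,\dots,l_k-l_{k-1},q-l_k$ divides the next. This settles the rational case. In general, suppose that one of our ratios is not an integer. Choose a $\mathbb Q$-linear map $\phi$ from the rational span of $A\cup\{1\}$ to $\mathbb Q$ which fixes $1$ and is very close to the identity on $A\cup W$. Then $\phi$ is positive on $W$, it preserves the order of $A\cup\{0,1\}$, and the ratio in question is still not an integer. Applying $\phi$ to the weights in Lemma \ref{l words} gives $m_A(n)=O(m_{\phi(A)}(n))=O(n^{k-1})$.

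(iv) By (iii) and the absolute bound, only the quadratic lower bound remains. Suppose that $q=(1-\alpha_1)/(\alpha_2-\alpha_1)$ is an integer. Greedily choose $\Omega(n^2)$ sets of size $q$ in $[n-1]$, any two sharing at most one element. Give each element weight $\alpha_2-\alpha_1$, and if $\alpha_1>0$ add a common element of weight $\alpha_1$.
\end{proof}

\section{Complex lines and isoclinic subspaces}\label{s lines}

Represent an $r$-dimensional subspace of $\R^n$ by a \emph{frame}, that is, an $n\times r$ matrix $x$ whose columns are an orthonormal basis of it. Let $P_x=xx^\intercal$. Two subspaces are \emph{isoclinic with cosine $\alpha$} if $x^\intercal y$ is $\alpha$ times an orthogonal matrix. Lines in $\R^n$, $\mathbb C^n$ and $\mathbb H^n$ are pairwise isoclinic subspaces of $\R^{rn}$ with $r=1,2,4$ respectively. The lower bound in Theorem \ref{t order}(ii) is clear, so by \eqref{e scaling} it remains to prove the following.

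\begin{theorem}\label{t isoclinic}
For fixed $r$ and $A$, any family of pairwise isoclinic $r$-dimensional subspaces of $\R^n$ with cosines in $A$ has size $O(m_A(n))$.
\end{theorem}

The matrices $P_x/\sqrt r$, with the trace inner product, form a spherical code with inner products $\alpha_i^2$. Theorem \ref{t structure} applies to it, but gives a set system for the squared cosines on as many as $n^2$ elements. We have to take a square root of this system. To return from matrices to vectors we multiply by a fixed member of the family, in the spirit of Balla's matrix projection \cite{Balla}.

Suppose that Theorem \ref{t isoclinic} fails, and take families $X=X_n$ with $|X|/m_A(n)\to\infty$. Apply Lemmas \ref{l words} and \ref{l regular} to the matrices $P_x/\sqrt r$. After passing to a subsequence and to subsets, the members of $X$ are labelled by distinct words of length $d$, and the cosine between $x$ and $y$ is $g(x\wedge y)$, where $g(F)=\sqrt{w(F)}$. Here $d$, $w$ and $\Lambda$ do not depend on $n$, and $g(F)\in A$ for every $F\in\Lambda$ other than $[d]$. From now on, the letters $F$ and $H$ denote members of $\Lambda$.

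By M\"obius inversion there are unique numbers $\mu(H)$, and $\mu_F(H)$ for $H\supseteq F$, with
\[
g(F')=\sum_{H\subseteq F'}\mu(H)\quad\text{for all }F',\qquad g(F')=\sum_{F\subseteq H\subseteq F'}\mu_F(H)\quad\text{for all }F'\supseteq F.
\]
We will show that $\mu$ is non-negative and vanishes on thick sets.

Let $e_{i,a}$ be orthonormal vectors indexed by positions and letters. The map $\sum_i\sqrt{rw_i}\,e_{i,x_i}\mapsto P_x$ preserves inner products, so it extends to a linear map of norm at most $1$. Let $Q_i(a)$ be the image of $\sqrt{rw_i}\,e_{i,a}$. Then $P_x=\sum_iQ_i(x_i)$, and for every $n\times n$ matrix $M$,
\begin{equation}\label{e bessel0}
\sum_a\ip{Q_i(a)}M^2\le r\ip MM.
\end{equation}

Fix $F$ with $g(F)>0$. By Lemma \ref{l regular}(b), we can choose a member $z$ of each $F$-class so that all but $o(|X|)$ of the $x\in X$ satisfy $x\wedge z=F$ for the $z$ in their class. For these $x$, the matrix $\tilde x=P_xz/g(F)$ equals $xO_x$ with $O_x$ orthogonal, so it is another frame for the same subspace.

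For $H\supseteq F$, let $u_H(x)$ be the sum of the matrices $Q_i(x_i)z/g(F)$ over those $i$ for which $H$ is the smallest member of $\Lambda$ containing $F\cup\{i\}$. Then $u_H(x)$ depends only on the $H$-class of $x$, and
\[
\tilde x=\sum_{H\supseteq F}u_H(x).
\]
For each position $i$ that occurs in $u_H$, different $H$-classes inside one $F$-class have different $i$th letters, by Lemma \ref{l regular}(a). Apply \eqref{e bessel0} with $M=v\zeta^\intercal$, where $\zeta$ runs over the columns of $z$. We obtain
\begin{equation}\label{e bessel}
\sum|v^\intercal u_H|^2=O(|v|^2)\qquad\text{for all }v\in\R^n,
\end{equation}
where the sum is over the $H$-classes inside any one $F$-class.

The next lemma shows that the frames $\tilde x$ have almost no relative phase.

\begin{lemma}\label{l phases}
Let $g(F)>0$ and $F_1,F_2\supseteq F$. Choose $x\in X$ uniformly, and then choose $y$ and $y'$ uniformly and independently from the $F_1$-class and the $F_2$-class of $x$. Then, with convergence in probability,
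\[
\tilde y^\intercal\tilde y'\to g(F_1\cap F_2)I,\qquad u_H(x)^\intercal u_H(x)\to\mu_F(H)I,\qquad u_H(x)^\intercal u_{H'}(x)\to0\quad(H\ne H').
\]
\end{lemma}

\begin{proof}
Suppose that $H'\not\subseteq F_2$, and condition on $x$ and $y$. By Lemma \ref{l regular}(b), the largest probability $\pi$ that $y'$ falls in a given $H'$-class has expectation $o(1)$. By \eqref{e bessel}, the entries of $u_H(y)^\intercal u_{H'}(y')$ have conditional second moment $O(\pi)$, so they tend to $0$. The same holds if $H\not\subseteq F_1$. In the remaining case the product equals $u_H(x)^\intercal u_{H'}(x)$. If $H\neq H'$, say $H'\not\subseteq H$, then conditioning on the $H$-class of $x$ shows in the same way that this tends to $0$. Hence
\[
\tilde y^\intercal\tilde y'-\sum_{F\subseteq H\subseteq F_1\cap F_2}u_H(x)^\intercal u_H(x)\to0 .
\]
By Lemma \ref{l regular}(b), we have $y\wedge y'=F_1\cap F_2$ with probability $1-o(1)$. So with probability $1-o(1)$ all singular values of $\tilde y^\intercal\tilde y'$ equal $g(F_1\cap F_2)$. The sum is positive semidefinite, so it must tend to $g(F_1\cap F_2)I$. This proves the first limit, and the second follows by M\"obius inversion.
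\end{proof}

\begin{lemma}\label{l positive}
We have $\mu(H)\ge0$ for all $H\in\Lambda$.
\end{lemma}

\begin{proof}
If $g(F)>0$, let $x^F$ be the average of $P_yx/g(F)$ over all $y$ in the $F$-class of $x$. Otherwise let $x^F=0$. We claim that
\[
\E_x\ip{x^{F_1}}{x^{F_2}}\to r\,g(F_1\cap F_2).
\]
This is trivial if $g(F_1)g(F_2)=0$. Otherwise the left-hand side is $\E\tr(P_xP_yP_{y'})/(g(F_1)g(F_2))$, with $x,y,y'$ chosen as in Lemma \ref{l phases}. If $g(F_1\cap F_2)=0$, then $P_yP_{y'}=0$ with probability $1-o(1)$. If not, apply Lemma \ref{l phases} with $F=F_1\cap F_2$ to the pairs $([d],F_1)$, $(F_1,F_2)$ and $(F_2,[d])$. With probability $1-o(1)$ we get
\[
\tr(P_xP_yP_{y'})=\tr(\tilde x^\intercal\tilde y\cdot\tilde y^\intercal\tilde y'\cdot\tilde y'^\intercal\tilde x)=r\,g(F_1)g(F_1\cap F_2)g(F_2)+o(1),
\]
which proves the claim.

So the matrix with entries $g(F_1\cap F_2)$ is a limit of Gram matrices, and is positive semidefinite. It equals $Z\,\mathrm{diag}(\mu)Z^\intercal$, where $Z$ is the inclusion matrix of $\Lambda$. As $Z$ is invertible, $\mu\ge0$.
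\end{proof}

\begin{lemma}\label{l thin}
We have $\mu(H)=0$ for every thick $H$.
\end{lemma}

\begin{proof}
Assume that some set is thick. Fix a large integer $K$; implied constants in this proof do not depend on $K$. Sample $Kn$ members of $X$ uniformly and independently. Let $H$ be thick and $K'$ be fixed. The $H$-classes of density at least $1/(K'n)$ have total density $o(1)$. A sampled member of any other class shares it with another sampled member with probability at most $K/K'$. Taking $K'$ large, we find a set $Y\subseteq X$ of size at least $Kn/2$ in which no two members share an $H$-class for any thick $H$. We may also arrange that, for all $x\in Y$ and all $F$ with $g(F)>0$, we have $\tilde x=xO_x$ and the last two limits of Lemma \ref{l phases} hold with a uniform error $o(1)$.

Let $M$ be the block matrix $(x^\intercal y)_{x,y\in Y}$, which has rank at most $n$. Let $M_F$ be obtained from $M$ by replacing with $0$ the blocks for which $x$ and $y$ lie in different $F$-classes. Define numbers $c_F$ by requiring that $\sum_{F\subseteq F'}c_F$ be $1$ if $g(F')>0$ and $0$ otherwise. Then $c_F=0$ when $g(F)=0$, and $M=\sum_Fc_FM_F$.

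Fix $F$ with $g(F)>0$, and let $e(x)$ denote a basis vector indexed by the $F$-class of $x$. Then $M_F$ is the Gram matrix of the columns of the matrices $x\otimes e(x)$. Write $x=x'+x''$, where $x'$ and $x''$ are the sums of $u_H(x)O_x^\intercal$ over the thin and the thick sets $H\supseteq F$ respectively. Let $B_F$ be the Gram matrix of the columns of the matrices $x''\otimes e(x)$.

The columns of the matrices $x'\otimes e(x)$ span a space of dimension $O(n)$, so $M_F-B_F$ has rank $O(n)$. Each class of a thick set is used at most once, so $B_F$ has operator norm $O(1)$ by \eqref{e bessel}. Moreover,
\[
\tr B_F=r|Y|\Bigl(\sum_{H\supseteq F\text{ thick}}\mu_F(H)+o(1)\Bigr).
\]
Thus $B=\sum_Fc_FB_F$ has rank $O(n)$ and norm $O(1)$, and therefore trace $O(n)$. On the other hand, $\sum_{F\subseteq H}c_F\mu_F(H)=\mu(H)$, since both sides give $g(F')$ when summed over $H\subseteq F'$. So $\tr B=r|Y|(\sum_{H\text{ thick}}\mu(H)+o(1))$. This shows that $\sum_{H\text{ thick}}\mu(H)=O(1/K)$ for every $K$, and Lemma \ref{l positive} completes the proof.
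\end{proof}

\begin{proof}[Proof of Theorem \ref{t isoclinic}]
For each $H$ with $\mu(H)>0$ and each $H$-class, create an element of weight $\mu(H)$. By Lemma \ref{l thin} there are $O(n)$ elements. Assign to $x\in X$ the elements given by its own classes. By Lemma \ref{l positive}, the sets of $x$ and $y$ meet in weight $g(x\wedge y)$, which is $1$ if $x=y$ and lies in $A$ otherwise. Hence $|X|=O(m_A(n))$ by \eqref{e scaling}, contrary to the choice of $X$.
\end{proof}

\section{Angles that depend on the dimension}\label{s poly}

We now prove Theorem \ref{t poly}. The main step is to find, at polynomial cost, a subset in which almost all inner products are almost equal. We do this by discarding elements of $L$ in stages. The discarded values still occur on a few pairs, so we use the following notion.

\begin{definition}
A finite non-empty set $X$ of unit vectors is an \emph{$(L,\epsilon)$-code} if for each $x\in X$ there are at most $\epsilon|X|$ vectors $y\in X$ with $\ip xy\notin L$. Such pairs $(x,y)$, which include $(x,x)$, are called \emph{exceptional}.
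\end{definition}

Throughout this section $|L|\le s$, and implied constants depend only on $s$. If $|L|\ge2$, we put
\[
K(x,y)=\frac{\ip xy-\min L}{\diam L},
\]
so that $K\in[0,1]$ on pairs that are not exceptional. We split $L$ at a largest gap into a lower part $L^-$ and an upper part $L^+$. On the scale of $K$, this gap has length at least $1/s$.

\subsection{Hadamard products and Schatten norms}

A function $B$ on the product of two finite probability spaces defines an integral operator between their $L^2$ spaces. We write $\|B\|_p$ for its Schatten norm, which is the $\ell_p$ norm of its singular values. Thus $\|B\|_2^2=\E B(x,y)^2$ and $\|B\|_4^4=\E B(x,y)B(x',y)B(x',y')B(x,y')$. The next two lemmas are a Schatten norm version, for any number of values, of the eigenvalue recursion in \cite{JMTZ}.

\begin{lemma}\label{l square}
If $B$ is a positive semidefinite kernel on a finite probability space and $1<p<\infty$, then $\|B^{\circ2}\|_p\ge\|B\|_p^2$.
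\end{lemma}

\begin{proof}
Write $B(x,y)=\ip{v_x}{v_y}$. The non-zero eigenvalues of $B$ and $B^{\circ2}$ are those of $\Sigma_1=\E v_xv_x^\intercal$ and $\Sigma_2=\E(v_xv_x^\intercal)^{\otimes2}$ respectively. Let $p'$ be the conjugate exponent, and choose a positive semidefinite $T$ with $\|T\|_{p'}=1$ and $\tr(\Sigma_1T)=\|\Sigma_1\|_p$. Since $\|T\otimes T\|_{p'}=1$,
\[
\|\Sigma_2\|_p\ge\tr\bigl(\Sigma_2(T\otimes T)\bigr)=\E\ip{v_x}{Tv_x}^2\ge\bigl(\E\ip{v_x}{Tv_x}\bigr)^2=\|\Sigma_1\|_p^2.\qedhere
\]
\end{proof}

High powers of a kernel with few values are combinations of low powers. Together with Lemma \ref{l square}, this prevents the kernel from looking random.

\begin{lemma}\label{l spectral}
For every $s$ there are $C$ and $b_0$ with the following property. Let $0<\eta\le1/2$ and $\diam L\ge\eta$. Let $U,V$ be finite non-empty sets of unit vectors such that each $x\in U\cup V$ forms an exceptional pair with at most $\eta^{b_0}|U|$ members of $U$ and at most $\eta^{b_0}|V|$ members of $V$. Let $\Gamma$ be the indicator on $U\times V$ of $\ip xy\in L^+$, or of $\ip xy\in L^-$. Then for all $\rho\in[0,1]$, with the uniform measures on $U$ and $V$,
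\[
\|\Gamma-\rho\|_2\le C\bigl(\|\Gamma-\rho\|_4+\eta^2\bigr)^{3/5}.
\]
\end{lemma}

\begin{proof}
Let $p=8/7$, and let $b_0$ be large. We first work on $U\cup V$, with the average of the two uniform measures. Let $\bar x$ be the mean vector. The kernel $K_0(x,y)=\ip{x-\bar x}{y-\bar x}/\diam L$ is positive semidefinite. It equals $K(x,y)-h(x)-h(y)$, where $h(x)=\E_yK(x,y)-\frac12\E K$. Since $|K|\le2/\eta$ and exceptional pairs are rare, $h=O(1)$.

Put $M_j=\max_{0\le i\le j}\|K^{\circ i}\|_p\ge1$, and define $M_j'$ in the same way from $K_0$. Multiplying a kernel by a bounded function of $x$ or of $y$ increases its norm by at most a bounded factor. So the multinomial theorem gives $M_j=\Theta(M_j')$ for $j\le2s$. Lemma \ref{l square} gives $(M_s')^2\le M_{2s}'$, and hence $M_s^2=O(M_{2s})$.

For $i\le2s$, divide $t^i$ by the monic polynomial whose roots are the rescaled elements of $L$. The remainder $f_i$ has degree less than $s$ and coefficients $O(1)$. The kernel $E=K^{\circ i}-f_i(K)$, with $f_i$ applied entrywise, is supported on exceptional pairs. So its operator norm is $\|E\|_\infty=O(\eta^{b_0-2s})$. It is also a linear combination, with coefficients $O(\eta^{-2s})$, of the kernels $\ip xy^j$ for $j\le2s$. These are positive semidefinite with trace $1$, so $\|E\|_1=O(\eta^{-2s})$. Therefore
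\[
\|E\|_p\le\|E\|_1^{7/8}\|E\|_\infty^{1/8}=O(\eta^{b_0/8-2s}),
\]
which is at most $1$. It follows that $M_{2s}=O(M_s)$, and so $M_s=O(1)$.

Take a smooth function on $[0,1]$ which is $1$ on the chosen side of the gap and $0$ on the other, and whose first $s$ derivatives are $O(1)$. Its divided differences at the rescaled elements of $L$ are $O(1)$. So the polynomial $f$ of degree less than $|L|$ that interpolates it at these points has coefficients $O(1)$. Hence $B=f(K)-\rho$ has $\|B\|_p=O(1)$. Restricting to $U\times V$ with the uniform measures at most doubles this norm. On $U\times V$, the difference between $B$ and $\Gamma-\rho$ is supported on exceptional pairs. Its $2$-norm is $O(\eta^{b_0/2-s})$, which is at most $\eta^2$, and its $4$-norm is no larger. The lemma now follows from H\"older's inequality $\|B\|_2\le\|B\|_{8/7}^{2/5}\|B\|_4^{3/5}$.
\end{proof}

\subsection{Finding a dominant angle}

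We first show that if either side of the gap occurs on a polynomial proportion of the pairs, then it fills almost all of some polynomially large rectangle. The choice of rectangle is a density increment of the kind used by Kelley, Lovett and Meka \cite{KLM}.

\begin{lemma}\label{l rectangle}
For every $s$ and $\xi>0$ there is $\kappa\in(0,1/60]$ with the following property. Let $0<\eta\le\kappa$, $\diam L\ge\eta$ and $\theta=\eta^{2/\kappa}$. Let $Y$ be an $(L,\theta\eta^{b_0})$-code, and let $\Gamma$ be the indicator of $\ip xy\in L^+$, or of $\ip xy\in L^-$. If $\Gamma$ has average at least $\eta^2$ on $Y\times Y$, then it has average at least $1-\xi$ on $U\times V$ for some $U,V$ of density at least $\theta$ in $Y$.
\end{lemma}

\begin{proof}
Choose non-empty $U,V\subseteq Y$ to maximise $\rho\cdot(|U||V|/|Y|^2)^\kappa$, where $\rho$ is the average of $\Gamma$ on $U\times V$. Then $\rho\ge\eta^2$ and both sets have density at least $\theta$, so Lemma \ref{l spectral} applies to them. Use the uniform probability measure on $U\times V$. By maximality,
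\begin{equation}\label{e spread}
\int_Q\Gamma\le\rho a^{1-\kappa}\qquad\text{for every rectangle }Q\subseteq U\times V\text{ of measure }a.
\end{equation}
View $\Gamma$ as a bipartite graph, with neighbourhoods $N(x)$ of measure $d(x)$. By \eqref{e spread}, on each side the vertices with $d(x)>\rho^{0.95}$ have measure at most $\rho^{0.05/\kappa}\le\rho^3$. Applying \eqref{e spread} to the rectangles $N(y)\times N(x)$ gives
\[
\|\Gamma\|_4^4\le\rho\,\E\bigl[\Gamma(x,y)(d(x)d(y))^{1-\kappa}\bigr]\le\rho\bigl(\rho^{1+1.9(1-\kappa)}+2\rho^3\bigr)\le3\rho^{3.8}.
\]
Lemma \ref{l spectral}, applied to $\Gamma$ itself, now gives $\rho^{1/2}=\|\Gamma\|_2\le C(3\rho^{0.95})^{3/5}=O(\rho^{0.57})$. So $\rho\ge\rho_0$ for some $\rho_0>0$ that depends only on $s$.

Next, \eqref{e spread} shows that $\int_Q(\Gamma-\rho)\le a^{1-\kappa}-a\le\kappa$ for every rectangle $Q$. The total integral is $0$, and the complement of a rectangle is a disjoint union of two rectangles. So $|\int_Q(\Gamma-\rho)|\le2\kappa$. It follows that $|\E(\Gamma(x,y)-\rho)f(x)f'(y)|\le8\kappa$ whenever $|f|,|f'|\le1$, and hence $\|\Gamma-\rho\|_4^4\le8\kappa$. By Lemma \ref{l spectral} again,
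\[
\rho_0(1-\rho)\le\rho(1-\rho)=\|\Gamma-\rho\|_2^2\le C^2\bigl((8\kappa)^{1/4}+\kappa^2\bigr)^{6/5}.
\]
For small enough $\kappa$ this gives $\rho\ge1-\xi$.
\end{proof}

On the other hand, positive semidefiniteness lets us find a set in which all large rectangles have nearly the same average. In such a set, one side of the gap must be rare.

\begin{lemma}\label{l eliminate}
For every $s$ there is $b$ with the following property. If $0<\eta\le1/2$ and $\diam L\ge\eta$, then every $(L,\eta^b)$-code $X$ has a subset of density at least $\eta^b$ which is an $(L^-,\eta)$-code or an $(L^+,\eta)$-code.
\end{lemma}

\begin{proof}
Let $\xi=1/(100s)$, and take $\kappa$ from Lemma \ref{l rectangle}. Replacing $\eta$ by a bounded power of itself, we may assume that $\eta\le\min(\kappa,\xi/2)$. Put $\theta=\eta^{2/\kappa}$, and choose $b=b(s)$ so that
\[
\eta^{b/2}\le\min\bigl\{(\theta/2)^{2/\xi+2},\ \theta\eta^{b_0},\ \eta^3\bigr\}.
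\]
Call a subset of $X$ \emph{large} if its density is at least $\eta^{b/2}$. Every large set is an $(L,\eta^{b/2})$-code. Exceptional pairs contribute at most $\eta$ in absolute value to the average of $K(x,\cdot)$ over a large set, so all such averages lie in $[-\eta,1+\eta]$. We write $K(U,V)$ for the average of $K$ on $U\times V$, and use the same notation for averages of other functions.

Start with $Z=X$. While some $U$ of density at least $\theta/2$ in $Z$ has $K(U,U)\ge K(Z,Z)+\xi$, replace $Z$ by $U$. This stops after at most $2/\xi$ steps, and every subset of density at least $\theta/2$ in the final set $Z$ is large. On $Z$ write
\[
K(x,y)=a+h(x)+h(y)+K_0(x,y),\qquad a=K(Z,Z),\quad h(x)=K(x,Z)-a.
\]
Then $K_0$ is positive semidefinite, $h$ has mean $0$, and $|h|\le2$. Every $U$ of density at least $\theta/2$ in $Z$ satisfies
\begin{equation}\label{e stable}
2h(U)+K_0(U,U)<\xi .
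\end{equation}
In particular the set on which $h\ge\xi/2$ has density less than $\theta/2$. So $\E|h|\le\xi+2\theta\le2\xi$, and $Y=\{x\in Z:|h(x)|\le4\xi\}$ has density at least $1/2$ in $Z$. If $U$ and $V$ have density at least $\theta$ in $Y$, then \eqref{e stable} gives $K_0(U,U),K_0(V,V)\le9\xi$. By Cauchy--Schwarz,
\begin{equation}\label{e flat}
|K(U,V)-a|\le17\xi .
\end{equation}

Suppose that both $L^-$ and $L^+$ occur on at least $\eta^2|Y|^2$ ordered pairs of $Y$. Lemma \ref{l rectangle} then gives two such rectangles on which the averages of $K$ differ by at least $1/s-2\xi-2\eta>34\xi$. This contradicts \eqref{e flat}. So one side of the gap occurs on fewer than $\eta^2|Y|^2$ ordered pairs. Delete the vectors that have more than $2\eta^2|Y|$ partners on that side. At least half of $Y$ remains. This set is large, and since $4\eta^2+\eta^{b/2}\le\eta$, it is a code of the required kind.
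\end{proof}

\begin{lemma}\label{l dominant}
For every $s$ there is $b_s\ge1$ with the following property. If $0<\epsilon\le1/2$, then every $(L,\epsilon^{b_s})$-code has a subset of density at least $\epsilon^{b_s}$ which is an $(L',\epsilon)$-code for some non-empty $L'\subseteq L$ of diameter at most $\epsilon$.
\end{lemma}

\begin{proof}
We use induction on $s$. If $\diam L\le\epsilon$, there is nothing to prove. Otherwise apply Lemma \ref{l eliminate} with $\eta=\epsilon^{b_{s-1}}$, and then apply the induction hypothesis to $L^-$ or $L^+$.
\end{proof}

\subsection{Proof of the polynomial bound}

As in \cite{BDKS}, we now bound degrees by induction on the number of values that can support a large clique. The following statement contains both parts of Theorem \ref{t poly}.

\begin{prop}\label{p induction}
For all $s$ and $k$ there is $c$ with the following property. Let $0<\delta\le1/2$, $t\ge1$ and $\gamma\in\R$, and suppose that at most $k$ elements of $L$ exceed $\gamma-\delta$. Let $X$ be an $L$-code such that
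\begin{enumerate}[label=(\alph*)]
\item every point in the convex hull of $X$ has squared length at least $\gamma$, and
\item for each non-empty $L_0\subseteq L$ of diameter less than $\delta$, every $L_0$-code in $X$ has size at most $t^{|L_0|}$.
\end{enumerate}
Then $|X|\le\delta^{-c}t^k$.
\end{prop}

\begin{proof}
We use induction on $k$. Among the numbers $\delta^{10\cdot4^i}$ with $0\le i\le s^2$, choose $g$ such that no difference of two elements of $L$ lies in $(g^4,g)$. Put $\epsilon=g^4$. We may assume that $|X|\ge\epsilon^{-b_s}$, so that $X$ is an $(L,\epsilon^{b_s})$-code. Let $Y\subseteq X$ and $L'$ be given by Lemma \ref{l dominant}. Fix $a\in L'$, let $L_0$ consist of the elements of $L$ within $\epsilon$ of $a$, and put $j=|L_0|$. All other elements of $L$ are at distance at least $g$ from $a$.

Let $\bar y$ be the centroid of $Y$. Then $|\ip x{\bar y}-a|\le3\epsilon$ for all $x\in Y$, and so for all $x$ in the convex hull of $Y$. Taking $x=\bar y$ and using (a), we get $a\ge\gamma-3\epsilon$. So every element of $L_0$ exceeds $\gamma-\delta$, and $1\le j\le k$. For $k=0$ this is a contradiction, which proves the base case.

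Fix $z\in Y$ and $v\in L\setminus L_0$, and let $Z=\{x\in Y:\ip xz=v\}$. If $u$ lies in the convex hull of $Z$, then $|u-\bar y|\ge|\ip{u-\bar y}z|\ge g-3\epsilon$. Hence
\[
|u|^2=|u-\bar y|^2+2\ip u{\bar y}-|\bar y|^2\ge(g-3\epsilon)^2+a-9\epsilon\ge a+g^2/2 .
\]
At most $k-j$ elements of $L$ exceed $a+g^2/4$. The induction hypothesis, with $a+g^2/2$ and $g^2/4$ in place of $\gamma$ and $\delta$, gives $|Z|\le\delta^{-O(1)}t^{k-j}$.

So the graph on $Y$ formed by the pairs of distinct vectors with inner product outside $L_0$ has maximum degree $\Delta\le\delta^{-O(1)}t^{k-j}$. It has an independent set of size at least $|Y|/(\Delta+1)$, and by (b) this size is at most $t^j$. Hence $|X|\le\epsilon^{-b_s}|Y|\le\delta^{-O(1)}t^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t poly}]
We may assume that $k\le s$. Apply Proposition \ref{p induction} with $\gamma=0$ and $\delta=\beta$. For (i), condition (b) holds with $t=n+1$ by the absolute bound, since $\binom{n+j}{j}\le(n+1)^j$. For (ii), the sets $L_0$ in (b) are singletons, so (b) says that there is no regular simplex with more than $t$ vertices.
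\end{proof}

\subsection{A bound for all angles}

Theorem \ref{t poly} improves on the absolute bound when the cosines are at least a small negative power of $n$. A short separate argument gives a weaker saving all the way down to $n^{-1/2}$. For $k=1$, a bound of this form is due to Glazyrin and Yu \cite{GY}.

\begin{prop}\label{p window}
A set of lines in $\R^n$ whose angles have cosines $0<\alpha_1<\dots<\alpha_k<1$ has size at most $1+k(1+\alpha_1^{-2})\binom{n+2k-2}{2k-1}$.
\end{prop}

\begin{proof}
Fix a unit vector $u$ on one of the lines, and fix $\alpha=\alpha_i$. Let $X$ be the set of unit vectors $x$ on the lines with $\ip xu=\alpha$, and let $G$ be its Gram matrix. Let $V_j$ be the space of functions on $X$ given by homogeneous polynomials of degree $j$. This is the column space of $G^{\circ j}$, and $V_j\subseteq V_{j+1}$ because $\ip xu$ is a non-zero constant. Put $d=\dim V_{2k-1}\le\binom{n+2k-2}{2k-1}$. It suffices to show that $|X|\le(1+\alpha^{-2})d$.

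Let $\Pi_j$ be the orthogonal projection onto $V_j^\perp$, and let $e_j=\tr(\Pi_{j-1}G^{\circ j})$. Then $e_j$ is the minimum of $\sum_x|x^{\otimes j}-f(x)|^2$ over tensor-valued functions $f$ with coordinates in $V_{j-1}$. Replacing $f(x)$ by $f(x)\otimes x$ shows that $e_{j+1}\le e_j$.

Applying $\prod_i(t^2-\alpha_i^2)$ to the entries of $G$ gives $cI$, where $c=\prod_i(1-\alpha_i^2)>0$. Hence $\Pi_jG^{\circ2k}\Pi_j=c\Pi_j$ for $j\ge2k-2$. In particular $e_{2k}=c(|X|-d)$. Since $G-\alpha^2J$ is positive semidefinite, so is $G^{\circ2k}-\alpha^2G^{\circ(2k-1)}$, by the Schur product theorem. Thus $\Pi_{2k-2}G^{\circ(2k-1)}\Pi_{2k-2}$ has norm at most $c/\alpha^2$ and rank at most $d$. We conclude that $c(|X|-d)=e_{2k}\le e_{2k-1}\le cd/\alpha^2$.
\end{proof}

\section{Concluding remarks}

We have shown that lines and spherical codes with fixed angles are, up to a constant factor, no more numerous than sets with prescribed intersections. The gap below $0$ is necessary. Indeed, \cite{BDKS} constructs $([-1,0)\cup\{\alpha\})$-codes of size $n^{3/2-o(1)}$, whereas $m_{\{\alpha\}}(n)\le n$. It would be interesting to find the growth rate when $L$ contains an interval $(-\epsilon,0)$.

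The constant factor is also necessary, as the $2n-2$ equiangular lines with cosine $1/3$ show. Our random colouring discards exactly the bounded-degree interactions that determine the leading constant in \cite{JTYZZ}. A version of Theorem \ref{t structure} that retains them might reduce the asymptotics of $N_L(n)$ to a packing problem combined with an eigenvalue multiplicity problem.

The exponent $c$ in Theorem \ref{t poly} depends on the total number of inner products. We do not know whether a bound $\beta^{-O_k(1)}n^k$ holds when all of $[-1,-\beta]$ is allowed. For lines with $k$ angles and cosines at least $\beta$, it is natural to ask for the bound $O(\beta^{-2k}n^k)$, which would meet the absolute bound at $\beta=n^{-1/2}$. Finally, we have not settled the question from \cite{BDKS} of whether the order $n^{2k}$ is attained for some $k\ge2$. By Proposition \ref{p window}, any example must have a cosine that is $O(n^{-1/2})$.

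\end{document}
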